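# Mean curvature flow with obstacles: the sharp curvature bound and the optimal lifespan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mercier and Novaga proved short-time existence and uniqueness of $C^{1,1}$ mean curvature flow with $C^{1,1}$ obstacles, starting from a $C^{1,1}$ hypersurface at positive distance from them. We prove existence and uniqueness for Lipschitz initial hypersurfaces and for obstacles that are arbitrary unions of balls of radius $\rho$, with contact allowed. We then show that a hypersurface of reach $R$ in $\mathbb R^{d+1}$ evolves with reach at least $(\min\{R,\rho/\kappa\}^2-2dt)^{1/2}$, where $\kappa=\max\{1,d-1\}$. Both constants are optimal. Finally, we determine the shortest possible lifespan for $\rho\le R$. It has order $R^2$ for curves, $R\rho\log(eR/\rho)$ for surfaces, and $R\rho$ in higher dimensions.

## 1. Introduction

### 1.1 The problem

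Let $d\ge1$. A *domain* is an open set $E\subset\mathbb R^{d+1}$ that is the interior of its closure and has nonempty boundary. It need not be bounded or connected. Its signed distance function, negative in $E$, is $\delta_E$.

The *reach* $r(E)\in[0,\infty]$ is the supremum of the radii $r$ such that every point of $\partial E$ lies on the boundary of an open $r$-ball contained in $E$ and of one disjoint from $E$. Thus $r(E)>0$ means that $\partial E$ is uniformly $C^{1,1}$. In that case the principal curvatures are bounded by $1/r(E)$ in absolute value.

Fix $\rho\in(0,\infty)$. By *$\rho$-obstacles* we mean two sets $O^-,O^+$, each an arbitrary, possibly empty, union of open balls of radius $\rho$. They may have re-entrant corners and cusps, and they may touch each other. A domain $E$ is *admissible* if $O^-\subset E$ and $O^+\cap E=\emptyset$.

A family of domains $(E_t)$ is *regular* on an interval if, on each compact subinterval, $\inf r(E_t)>0$ and $\|\delta_{E_t}-\delta_{E_{t'}}\|_\infty\le C|t-t'|$. We write $M_t=\partial E_t$. The outer normal is $\nu$, the outer normal velocity is $V$, and $H$ is the sum of the principal curvatures, positive on spheres.

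**Definition.** A *solution* on $[0,T)$ is a family of admissible domains, regular on $(0,T)$, such that $\|\delta_{E_t}-\delta_{E_0}\|_\infty\to0$ as $t\to0$ and, almost everywhere in space-time,
$$
V+H\le0\ \text{ on }M_t\setminus\overline{O^-},\qquad V+H\ge0\ \text{ on }M_t\setminus\overline{O^+}.\tag{1}
$$

This is the usual formulation. It is the almost-everywhere form of the viscosity inequalities in [MN]; see also [ACN, Definition 4.1].

### 1.2 Previous results

- Almeida, Chambolle and Novaga [ACN] proved uniqueness of compact $C^{1,1}$ solutions, and short-time existence for $d=1$, with a $C^{1,1}$ obstacle.
- Mercier and Novaga [MN, Theorem 1] proved short-time existence and uniqueness in every dimension. They assume that $M_0$ and the obstacle boundaries are uniformly $C^{1,1}$ and a positive distance apart.
- Rupflin and Schnürer [RS] treated complete graphs over one graphical $C^{1,1}_{\rm loc}$ obstacle. They obtained global solutions and $C^{1,1}$ estimates from locally Lipschitz data. Graphs are also treated in [MN, Lo].

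Other work concerns weak solutions and their approximation: viscosity solutions [Me, IKK], Brakke flows [Ta, NT], BV solutions [LT], and numerical schemes [KL]. Unions of balls appear as obstacles in the weak theory, for example in [NT]. To my knowledge, [MN, Theorem 1] is still the best existence theorem for regular solutions that are not graphs, when $d\geq 2$.

### 1.3 New results

Call $E$ *$(\theta,R)$-Lipschitz* if for each $x\in\partial E$ there is a unit vector $e$ with $\partial_e\delta_E\ge\theta>0$ a.e. in $B_R(x)$. Every uniformly Lipschitz domain has this property for some $R$. If its Lipschitz constant is $L$, one can take $\theta=(1+L^2)^{-1/2}$.

**Theorem 1 (rough data).** *Let $E_0$ be $(\theta,R)$-Lipschitz and admissible for $\rho$-obstacles $O^\pm$. There is a solution on an interval $[0,T^*)$ of which every solution starting from $E_0$ is a restriction. For some $c=c(d,\theta)>0$, we have $T^*>c\min\{R,\rho\}^2$ and*
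$$
r(E_t)\ge c\sqrt t\qquad\text{for }0<t\le c\min\{R,\rho\}^2 .
$$

Put $\kappa=\max\{1,d-1\}$.

**Theorem 2 (sharp estimate).** *Suppose $r(E_0)>0$, and let $r_0=\min\{r(E_0),\rho/\kappa\}$. Then the solution is regular on $[0,T^*)$, and*
$$
T^*\ge\frac{r_0^2}{2d},\qquad r(E_t)\ge\sqrt{r_0^2-2dt}\quad\text{for }0\le t<\frac{r_0^2}{2d}.\tag{2}
$$
*In the reach estimate, neither $2d$ nor $\kappa$ can be replaced by a smaller number. In fact, if $E_0$ is a ball of any radius $R>\rho$, $O^-$ is an internally tangent $\rho$-ball, and $O^+=\emptyset$, then*
$$
\liminf_{t\downarrow0}r(E_t)=\rho/\kappa.\tag{3}
$$

Restarting at time $t$ gives a continuation criterion with the optimal rate: if $T^*<\infty$, then $r(E_t)\le\sqrt{2d(T^*-t)}$ for $t$ close to $T^*$.

When $\rho\ll R$, the curvature can jump immediately to order $1/\rho$, by (3). Nevertheless, the solution lives much longer than $\rho^2$. Let $\mathcal T_d(R,\rho)$ be the infimum of $T^*$ over all $\rho$-obstacles and all admissible $E_0$ with $r(E_0)\ge R$.

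**Theorem 3 (optimal lifespan).** *If $\rho\ge\kappa R$, then $\mathcal T_d(R,\rho)=R^2/(2d)$. If $\rho\le R$, then, with upper and lower constants depending only on $d$,*
$$
\mathcal T_d(R,\rho)\asymp
\begin{cases}
R^2,& d=1,\\
R\rho\log(eR/\rho),& d=2,\\
R\rho,& d\ge3.
\end{cases}
$$

Theorems 1 and 2 contain [MN, Theorem 1]. Two special cases of (2) are not claimed as new. Without obstacles it follows from standard maximum principle arguments. For $d=1$ and a $C^{1,1}$ obstacle, a time-discrete version occurs in the proof of [ACN, Lemma 5.2].

We use bounded forcing terms, as in [ACN, MN], and a gradient estimate in the manner of Ecker and Huisken [EH]. The favourable sign of the forcing in that estimate was observed in [MN, RS]. There are two main additional ingredients. Minimal barriers attached to the obstacle balls keep the gradient estimate valid for the optimal time (Section 4). A sharp curvature bound at the free boundary then gives (2) (Section 6). We do not use the existence theorem of [MN].

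## 2. Standard tools

Replacing $E_t$ by $\mathbb R^{d+1}\setminus\overline{E_t}$ and exchanging $O^\pm$ preserves solutions. We often use this symmetry to treat only $O^-$. Let $Z^\pm$ be the closed set of centres of $\rho$-balls contained in $O^\pm$, so that $O^\pm=\{\operatorname{dist}(\cdot,Z^\pm)<\rho\}$.

**Positive reach** (see [Fe]). If $r(E)>0$, then $|D^2\delta_E|\le(r(E)-|\delta_E|)^{-1}$ in operator norm on $\{|\delta_E|<r(E)\}$. Moreover,
$$
\frac1{r(E)}=\sup_{x\ne x'\in\partial E}K(x,x'),\qquad K(x,x')=\frac{2|\langle x'-x,\nu(x)\rangle|}{|x'-x|^2}.\tag{4}
$$
Domains of reach at least $r>0$ whose boundaries meet a fixed compact set form a compact class under local $C^1$ convergence.

**Regular families.** Locally, a regular family is a subgraph $\{z<u(y,t)\}$ with $u\in W^{2,1}_\infty$, meaning that $D^2u$ and $u_t$ are bounded. By interpolation, $Du$ is Hölder continuous in space-time. We have
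$$
Pu:=u_t-a^{ij}(Du)u_{ij}=\sqrt{1+|Du|^2}\,(V+H),\qquad a^{ij}(\xi)=\delta^{ij}-\frac{\xi_i\xi_j}{1+|\xi|^2}.
$$
Also $\|\delta_{E_t}-\delta_{E_{t'}}\|_\infty\le\int_{t'}^t\|V\|_\infty$ for $t'<t$.

A solution is a smooth mean curvature flow away from $\overline{O^-}\cup\overline{O^+}$. On the contact set $V=0$ a.e., since $u(y,\cdot)$ has an extremum at each contact time.

**Parabolic equations.** Write $Q_s(y,t)=B_s(y)\times(t-s^2,t]$ and $Q_s=Q_s(0,0)$. We use the linear interior Schauder and $L^p$ estimates, the Krylov–Safonov Harnack inequality, and the weak and strong maximum principles for strong solutions [Li, Chapters IV and VII]. We also use two standard quasilinear facts.

**(P1)** If $u$ is smooth and $|u|+|Du|+|Pu|\le L$ in $Q_4$, then $Du$ is bounded in the parabolic space $C^\alpha(Q_2)$, and $u$ is bounded in $W^{2,1}_p(Q_2)$ for each $p<\infty$. Here $\alpha=\alpha(d,L)$, and the bounds depend only on $d,L,p$ [Li, Chapters XII and VII].

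**(P2)** On a complete manifold of bounded geometry, consider
$$
w_t=A^{ij}(p,w,\nabla w)\nabla_{ij}w+B(p,w,\nabla w).
$$
Assume that for $(w,\nabla w)$ in compact subsets of their allowed range, the coefficients are uniformly elliptic and bounded with all derivatives, uniformly in $p$. Initial data in such a subset, with bounded derivatives of all orders, have a short-time solution of the same kind. It continues as long as $(w,\nabla w)$ stays in such a subset. This is the usual consequence of linear Schauder theory in uniform charts [Am] and the Hölder gradient estimate [Li, Chapter XII].

## 3. A local $C^{1,1}$ estimate

The next lemma needs only one-sided information at contact points. It follows the classical approach through quadratic growth; compare [PS].

**Lemma 4.** *Let $u\in W^{2,1}_p(Q_2)$ for all $p<\infty$, and suppose that $|u|$, $\|Du\|_{C^\alpha}$ and $|Pu|$ are at most $L$. Let $\Gamma\subset Q_2$ be relatively closed, with $Pu=0$ a.e. outside $\Gamma$. Suppose that for each $(y_0,t_0)\in\Gamma$, the function*
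$$
v(y,t)=u(y,t)-u(y_0,t_0)-Du(y_0,t_0)\cdot(y-y_0)
$$
*satisfies either $v\ge-L|y-y_0|^2$ throughout $Q_2$, or $v\le L|y-y_0|^2$ throughout $Q_2$. Then $|D^2u|+|u_t|\le C(d,\alpha,L)$ a.e. in $Q_{1/2}$.*

*Proof.* Fix $(y_0,t_0)\in\Gamma\cap Q_1$. By symmetry, assume the first alternative. With $\mathcal L=\partial_t-a^{ij}(Du)\partial_{ij}$, we have $|\mathcal Lv|\le L$. Set
$$
S(s)=\sup\{|v(y,t)|:\ |y-y_0|\le s,\ |t-t_0|\le s^2,\ t\le0\}.
$$
We claim that
$$
S(s)\le Cs^2\qquad(0<s\le1/2).\tag{5}
$$

Let $N\ge2$ and $2Ns\le1$. The function $v+4LN^2s^2$ is nonnegative for $|y-y_0|\le2Ns$, and $v(y_0,t_0)=0$. Harnack's inequality therefore gives $v(\cdot,t_0-s^2)\le C_Ns^2$ on $B_{Ns}(y_0)$. Define
$$
b(y,t)=2e^{-N/\sqrt d}\,e^{1+(t-t_0)/s^2}\sum_{i=1}^d\cosh\frac{(y-y_0)_i}{s}.
$$
Since $a^{ii}\le1$ for each $i$, we have $\mathcal Lb\ge0$. Also $b\ge1$ when $|y-y_0|=Ns$ and $t\ge t_0-s^2$. The maximum principle gives
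$$
v\le C_Ns^2+L(t-t_0+s^2)+S(Ns)\,b
$$
for $|y-y_0|\le Ns$, $|t-t_0|\le s^2$, $t\le 0$. Together with the lower bound on $v$, this yields
$$
S(s)\le C_N's^2+23d\,e^{-N/\sqrt d}S(Ns).
$$
Fix $N$ with $23d\,e^{-N/\sqrt d}\le1/(2N^2)$. Then $m(s)=S(s)/s^2$ satisfies $m(s)\le C+m(Ns)/2$. It is bounded on $[1/(2N),1/2]$, so iteration proves (5).

Now let $(y,t)\in Q_{1/2}\setminus\Gamma$, and take the largest $s\le1/4$ with $Q_s(y,t)\cap\Gamma=\emptyset$. If $s=1/4$, apply the Schauder estimate to $u$. Otherwise the closure of this cylinder contains a point of $\Gamma\cap Q_1$. The corresponding $v$ satisfies $\mathcal Lv=0$ and $|v|\le S(2s)\le Cs^2$ in the cylinder, and we apply the Schauder estimate to $v$. In both cases $|D^2u|+|u_t|\le C$ at $(y,t)$.

At points of $\Gamma\cap Q_{1/2}$, (5) and the interior $L^p$ estimate bound the averages of $|D^2u|+|u_t|$ over all small cylinders. Lebesgue differentiation completes the proof. ∎

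## 4. Existence

In this section and the next, $E_0$ is $(\theta,1)$-Lipschitz and $\rho\le1/100$. This can be arranged by scaling and then decreasing $\rho$, since a union of $\rho$-balls is also a union of balls of any smaller radius. Constants $c,C$ depend only on $d,\theta$. Write $\delta=\delta_{E_0}$. A subscript $\varepsilon$ on a function denotes convolution with a standard mollifier supported in $B_\varepsilon$.

### 4.1 Coordinates

Take a maximal $1/4$-separated set $\{x_j\}\subset M_0$, with directions $e_j$ from the Lipschitz condition. Choose $\zeta_j\in C_c^\infty(B_{3/4}(x_j))$ with uniformly bounded derivatives, such that $\zeta_j\ge0$ and $\sum\zeta_j\le1$, with equality on $\{|\delta|<1/4\}$.

The field $X=\sum\zeta_je_j$ has $|X|\le1$ and bounded derivatives of all orders. It satisfies
$$
\langle X,D\delta_\varepsilon\rangle\ge\theta\quad\text{on }\{|\delta|<1/4\},\qquad0<\varepsilon\le1/4.
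$$
So in this region both $\delta_\varepsilon$ and $\delta$ increase at rate at least $\theta$ along the flow $\Phi_s$ of $X$.

Let $\sigma=\theta/100$ and $\Sigma=\{\delta_\sigma=0\}$. This is a complete hypersurface of bounded geometry. By the monotonicity just noted, $(p,s)\mapsto\Phi_s(p)$ maps $\Sigma\times(-1/8,1/8)$ diffeomorphically onto an open set $\mathcal N\subset\{|\delta|<1/4\}$. The map and its inverse have bounded derivatives. The set $\{|\delta|\le\sigma\}$ is contained in $\mathcal N\cap\{|s|\le1/50\}$.

We say that $E$ *has height $w$* if $E\cap\mathcal N=\{s<w(p)\}$ and $E\setminus\mathcal N=E_0\setminus\mathcal N$. The domain $E_0$ has a Lipschitz height $w_0$. For domains with a height,
$$
\vartheta:=\langle\nu,X\rangle=|D(s-w)|^{-1},
$$
so a positive lower bound for $\vartheta$ is equivalent to a bound for $\nabla w$. Moreover,
$$
\frac{V+H}{\vartheta}=\mathcal Pw:=w_t-A^{ij}(p,w,\nabla w)\nabla_{ij}w-B(p,w,\nabla w),
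$$
with coefficients as in (P2).

### 4.2 The construction

Put $\tau_1(\rho)=1$, $\tau_2(\rho)=\rho\log(1/\rho)$, and $\tau_d(\rho)=\rho$ for $d\ge3$. We treat two cases.

- **(L)** No further assumption is made, and $T_0=c\rho^2$.
- **(S)** We assume $r(E_0)\ge20$, and take $\theta=0.995$ and $T_0=c\,\tau_d(\rho)$.

The value of $\theta$ in (S) is allowed because $|D^2\delta|\le1/19$ on $\{|\delta|\le1\}$.

**Proposition 5.** *In either case, if $c$ is small enough, there is a solution on $[0,T_0]$ with a height $w$ satisfying*
$$
|\nabla w|\le C,\qquad|\nabla^2w|+|w_t|+\frac1{r(E_t)}\le\frac C{\min\{\sqrt t,\rho\}}.\tag{6}
$$

*Proof.* Choose a smooth nondecreasing function $\beta$ with
$$
\beta=0\text{ on }(-\infty,1],\quad\beta(2)\ge1,\quad\beta'\ge\beta\text{ on }(-\infty,4],\quad\beta\text{ constant on }[5,\infty).
$$
On $(-\infty,4]$ one can take the exponential times a nondecreasing cutoff. Let $g^\pm=\rho-\operatorname{dist}(\cdot,Z^\pm)$ and
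$$
k=\frac{2d}\rho\Big[\beta(g^-_\varepsilon/\varepsilon)-\beta(g^+_\varepsilon/\varepsilon)\Big],
$$
omitting a term if its obstacle is empty. Then $|k|\le C/\rho$, and the two terms are supported in $\overline{O^-}$ and $\overline{O^+}$ respectively. Throughout, $\varepsilon$ is small in terms of $d,\theta,\rho$.

Using (P2), solve $V=-H+k$ starting from $E_0^\varepsilon=\{\delta_\varepsilon<0\}$. This domain has a smooth height, with $\vartheta\ge\theta$. We work on the maximal interval in $[0,T_0]$ on which the solution $E_t^\varepsilon$ exists with $\inf\vartheta>\theta/40$.

Let $\eta=c_1\rho$ in case (L) and $\eta=c_1\tau_d(\rho)$ in case (S), where $c_1\le\sigma$ is a small constant.

**Step 1. Ball barriers.** For $q\in Z^-$, the closed ball $\overline B_{\rho-3\varepsilon}(q)$ lies in $E_0^\varepsilon$. On it, $k\ge2d/\rho>d/(\rho-3\varepsilon)$. It is therefore a stationary barrier:
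$$
\overline B_{\rho-3\varepsilon}(q)\subset E_t^\varepsilon.\tag{7}
$$
The symmetric statement holds for $Z^+$. In particular, $g^\pm_\varepsilon\le4\varepsilon$ on $M_t^\varepsilon$.

Since $k\ge0$ in $E_0$ and $k\le0$ outside $\overline{E_0}$, balls on either side of $M_0$ shrinking by ordinary mean curvature flow are also barriers. Thus
$$
|\delta|\le\sqrt{2dt}+2\varepsilon\quad\text{on }M_t^\varepsilon.\tag{8}
$$
In case (S), a point with $|\delta|\le1$ is at distance $1-|\delta|$ from a point on the same side where $|\delta|=1$. Balls about the latter points give the better bound
$$
|\delta|\le1-\sqrt{(1-2\varepsilon)^2-2dt}\le4dt+2\varepsilon.
$$
In both cases, taking $c$ small in terms of $c_1$, we obtain
$$
|\delta|\le\eta\quad\text{on }M_t^\varepsilon.\tag{9}
$$

Steps 2 and 3 prove the following transversality property:
$$
x\in M_t^\varepsilon,\quad q\in Z^-,\quad|x-q|\le\rho+2\varepsilon
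\quad\Longrightarrow\quad\langle x-q,X(x)\rangle\ge\theta\rho/4.\tag{10}
$$
By symmetry, it also holds for $Z^+$ with $-X$ in place of $X$.

**Step 2. Proof of (10) in case (L), and in case (S) with $d\ge3$.** Here we may assume $\eta\le\theta^2\rho/8$. Let $h=\theta\rho/2$, and take $j$ with $\zeta_j(x)\ne0$. Since $\delta\le|\cdot-q|-\rho$,
$$
|x+he_j-q|\ge\rho+\delta(x+he_j)\ge\rho-\eta+\theta h\ge\rho+\tfrac34\theta h.
$$
Squaring gives
$$
2h\langle x-q,e_j\rangle\ge\rho\theta h-4\rho\varepsilon-4\varepsilon^2.
$$
Thus $\langle x-q,e_j\rangle\ge\theta\rho/4$ for small $\varepsilon$. Averaging over $j$ gives (10).

**Step 3. Proof of (10) in case (S) with $d\le2$.** Now $\eta$ can be much larger than $\rho$. We show that the surface can reach only a cap of $B_\rho(q)$.

We have $\rho\le-\delta(q)\le\rho+2\varepsilon+\eta\le1/4$. Use coordinates $(y,z)$ centred at $q$, with the $z$-axis in the direction $e=D\delta(q)$. The unit ball centred at $(0,-\delta(q)-1)$ lies in $E_0$. Hence
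$$
\delta(y,z)\le z-\rho+|y|^2\qquad\text{for }z\ge-1/4.\tag{11}
$$
Let $G=\{|y|\le m,\ -1/4\le z\le\psi(|y|)\}$, where
$$
\begin{aligned}
d=1:&\quad m=\tfrac18,&&\psi(a)=\tfrac34\rho-\tfrac14a;\\
d=2:&\quad m=\sqrt{\rho/8},&&\psi(a)=\tfrac34\rho-\tfrac\rho{20}\operatorname{arccosh}\max\{1,20a/\rho\}.
\end{aligned}
$$
In both cases $m\ge2\rho$ and $\psi(\rho)\ge\rho/2$. By (11), $\delta\le-\rho/8$ on $G$. So $G\subset E_0^\varepsilon$, and $k\ge0$ near $G$.

There can be no first contact between $M_t^\varepsilon$ and $G$, as we check on each part of $\partial G$.

- On the bottom, (11) gives $\delta\le-1/5$. On the side $|y|=m$, it gives $\delta\le-1/64$ if $d=1$, and $\delta\le-\frac\rho{40}\log(1/\rho)$ if $d=2$. For small $c_1$, contact there contradicts (9).
- The top vertex ($d=1$) or flat top disc ($d=2$) lies in $B_{\rho-3\varepsilon}(q)$. Contact there contradicts (7).
- The rest of the top consists of line segments or a piece of catenoid, so it is minimal. Since $k\ge0$ nearby, the strong maximum principle excludes a first contact there.

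Therefore $G\subset E_t^\varepsilon$. The point $x=(y,z)$ in (10) is not in $G$, so $z>\psi(\rho+2\varepsilon)\ge0.45\rho$. Furthermore,
$$
|X(x)-e|\le|X(x)-D\delta(x)|+|D\delta(x)-D\delta(q)|\le\sqrt{2-2\theta}+0.01=0.11.
$$
It follows that $\langle x-q,X(x)\rangle\ge0.45\rho-0.11(\rho+2\varepsilon)\ge\rho/4$. This proves (10).

**Step 4. The gradient estimate.** In this step $\nabla$ and $\Delta$ are intrinsic to $M_t^\varepsilon$, $A$ is its second fundamental form, and $\partial_t$ follows the normal motion. We have
$$
(\partial_t-\Delta)\nu=|A|^2\nu-\nabla k,\qquad(\partial_t-\Delta)X=kD_\nu X-\operatorname{tr}_{TM}D^2X.
$$
Since $\nabla k=Dk-\langle Dk,\nu\rangle\nu$, it follows that
$$
(\partial_t-\Delta)\vartheta\ge|A|^2\vartheta-C|A|-C+J\ge-\frac C\vartheta+J,
$$
where $J=-\langle Dk,X\rangle-\vartheta|Dk|-C|k|$.

Suppose that $\beta'(g^-_\varepsilon/\varepsilon)\ne0$ at $x\in M_t^\varepsilon$. Then $0\le g^-(x)\le3\varepsilon$. For a.e. $x'\in B_\varepsilon(x)$, we have $Dg^-(x')=-(x'-q)/|x'-q|$, where $q$ is the point of $Z^-$ nearest to $x'$. This point satisfies $|x-q|\le\rho+2\varepsilon$. Applying (10) and averaging over $x'$ gives $\langle Dg^-_\varepsilon,X\rangle\le-\theta/5$ at $x$. Similarly, $\langle Dg^+_\varepsilon,X\rangle\ge\theta/5$ wherever the other term is active.

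On $M_t^\varepsilon$ the arguments of $\beta$ are at most $4$, so $\beta\le\beta'$ there. Consequently
$$
J\ge\frac{2d}\rho\sum_\pm\beta'(g^\pm_\varepsilon/\varepsilon)\Big(\frac{\theta/5-\vartheta}\varepsilon-C\Big)\ge0
\qquad\text{where }\vartheta\le\theta/10.
$$
Thus $(\partial_t-\Delta)\vartheta\ge-C$ wherever $\vartheta\le\theta/10$, with $C$ independent of both $\varepsilon$ and $\rho$.

The maximum principle gives $\vartheta\ge\theta/10-Ct\ge\theta/20$ if $c$ is small. In the noncompact case, one first adds a small multiple of $\sqrt{1+|x|^2}$, on which $\partial_t-\Delta$ is bounded. By this estimate, (9) and (P2), the forced flow exists on all of $[0,T_0]$, and its height satisfies $|\nabla w^\varepsilon|\le C$.

**Step 5. The limit.** The function $\omega=s-w^\varepsilon(p,t)$ satisfies $\langle D\omega,X\rangle=1$ and $|D\omega|\le C$. Hence $\langle D\omega,X(x_0)\rangle\ge1/2$ in a ball about each $x_0\in M_0$, with a fixed radius independent of $c_1$. Also $|\omega(x_0,t)|\le\eta/\theta$.

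For small $c_1$ there is therefore a cylinder of fixed size about $x_0$, with axis $X(x_0)$, in which $E_t^\varepsilon=\{z<u^\varepsilon(y,t)\}$ for all $t\le T_0$. Here
$$
|Du^\varepsilon|\le C,\qquad|Pu^\varepsilon|\le C/\rho.
$$
The cylinders of half the size cover $M_t^\varepsilon$.

For $h\le c\rho$, place balls of radius $h$ at vertical distance $Ch$ above and below the graph. Since $|k|\le C/h$, they provide barriers for a time $ch^2$. Repeating this a bounded number of times shows that $u^\varepsilon$ oscillates by at most $Ch$ on cylinders $Q_{4h}$. So, near any time $t>0$, (P1) applies after rescaling by $h=c\min\{\sqrt t,\rho\}$.

Along a subsequence, $u^\varepsilon$ and $Du^\varepsilon$ converge locally uniformly for $t>0$, and $u^\varepsilon$ converges weakly in $W^{2,1}_{p,\rm loc}$. Call the limit $u$. The limiting domains are admissible by (7). They satisfy (1), since $k\le0$ outside $\overline{O^-}$ and $k\ge0$ outside $\overline{O^+}$. By (8), $|w(\cdot,t)-w_0|\le\sqrt{2dt}/\theta$, which gives the initial condition.

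At a contact point with $\overline{O^-}$, some $\rho$-ball contained in $O^-$ is tangent to the graph. This ball lies below the graph at all times. The slope at the contact point is bounded, so within distance $c\rho$ its upper hemisphere is a graph with Hessian bounded by $C/\rho$. The symmetric statement holds for $O^+$.

Thus Lemma 4 applies at scale $h$, with $\Gamma$ the contact set. It gives $|D^2u|+|u_t|\le C/h$, and (6) follows. ∎

## 5. Uniqueness and proof of Theorem 1

Let $E_t$, with height $w$, be the solution from Proposition 5 in case (L). Let $F_t$ be any solution with $F_0=E_0$. We first show that they agree for a short time.

Choose $\xi>0$ small compared with $\rho$. Then choose $\tau>0$ so that both signed distance functions are within $\xi$ of $\delta$ for $t\le\tau$. On $\overline{F_t}\cap\mathcal N$ we then have
$$
s\le w(p,t)+2\xi/\theta.\tag{12}
$$
The function $\chi(p)=\sqrt{1+|p|^2}$ has bounded gradient and Hessian on $\Sigma$. Put $\bar w=w+\lambda e^{\Lambda\sqrt t}\chi$. By (6), $|\nabla^2w|\le C/\sqrt t$. Hence, for $\Lambda$ large and then $\lambda>0$ small,
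$$
\mathcal P\bar w-\mathcal Pw\ge\lambda e^{\Lambda\sqrt t}\chi\,\frac{\Lambda/2-C}{\sqrt t}\ge0
\qquad\text{a.e. where }\bar w\le1/16.\tag{13}
$$

Consider the points $(x,t)$ with $t\le\tau$, $x\in\overline{F_t}\cap\mathcal N$ and $s\ge\bar w(p,t)$. By (12) they form a compact set, which does not meet $t=0$. Suppose it is nonempty, and take $(x_1,t_1)$ in it with $t_1$ minimal. Write $x_1=(p_1,s_1)$.

By continuity in time, $\partial F_{t_1}$ touches the graph of $\bar w$ from below at $x_1$, with the same outer normal. Near $(x_1,t_1)$, the domain $F_t$ is therefore a subgraph $\{s<v(p,t)\}$, with $v\in W^{2,1}_\infty$ and $v\le\bar w$ for $t\le t_1$.

Since $x_1\notin\overline{E_{t_1}}$, we have $x_1\notin\overline{O^-}$. So $\mathcal Pv\le0$ nearby.

Next, the point $x_1'=(p_1,w(p_1,t_1))$ is not in $\overline{O^+}$. Otherwise a $\rho$-ball in $O^+$ would be tangent to $M_{t_1}$ at $x_1'$. As $\vartheta\ge\theta/20$, this ball would contain $\Phi_h(x_1')$ for $0<h<c\rho$. By (12) it would contain $x_1$, contradicting the admissibility of $F_{t_1}$. So $\mathcal Pw\ge0$ near $(p_1,t_1)$.

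By (13), $\bar w-v$ is then a nonnegative supersolution of a linear uniformly parabolic equation with bounded coefficients. It vanishes at $(p_1,t_1)$. The strong maximum principle makes it vanish at earlier times, contradicting the choice of $t_1$.

Letting $\lambda\to0$ gives $\overline{F_t}\subset\overline{E_t}$. The same argument for the complements gives $F_t=E_t$ on $[0,\tau]$.

Every solution has positive reach at positive times, so this argument can be restarted at any such time. Together with continuity in time, it shows that any two solutions with the same initial domain agree on their common interval. Their union is the maximal solution. Proposition 5 in case (L), after undoing the scaling, gives the remaining assertions of Theorem 1. ∎

Uniqueness also allows us to glue a solution restarted at a positive time to the original one. In particular, a solution on a bounded interval $[0,T)$ extends past $T$ if its reach is bounded below near $T$.

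## 6. The sharp estimate

We now drop the normalisations of Section 4.

### 6.1 Curvature at the free boundary

The blow-up argument below adapts the classical proof of convexity and time monotonicity in obstacle problems [Ca, CPS]. Call a point of $M_t$ *free* if it is outside $\overline{O^-}\cup\overline{O^+}$.

**Lemma 6.** *Let $O^\pm$ be finite unions of $\rho$-balls with $\overline{O^-}\cap\overline{O^+}=\emptyset$. Let $x_0\in M_{t_0}\cap\overline{O^-}$, where $0<t_0<T^*$. Along any sequence of free points tending to $(x_0,t_0)$, all limit values of the principal curvatures lie in $[-(d-1)/\rho,\ 1/\rho]$.*

*Proof.* Any ball of $O^-$ whose closure contains $x_0$ has centre $x_0-\rho\nu(x_0)$. So near $x_0$ the obstacle is a single ball. Take $x_0=0$ and $\nu(x_0)$ vertical, and put
$$
\psi(y)=\sqrt{\rho^2-|y|^2}-\rho,\qquad v=u-\psi\ge0.
$$
On $\{v>0\}$,
$$
v_t-a^{ij}(Du)v_{ij}=a^{ij}(Du)\psi_{ij}.\tag{14}
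$$
The coefficients and the right side are Hölder continuous. At $(0,t_0)$ they equal $\delta^{ij}$ and $-d/\rho$.

Let $\mathcal D$ be $\partial_t$, or $-\partial_{ee}$ for a unit vector $e$. We claim that
$$
m:=\limsup\mathcal Dv\le0\qquad\text{as }(y,t)\to(0,t_0)\text{ within }\{v>0\}.\tag{15}
$$
The number $m$ is finite. Suppose $m>0$, and take points $(y_j,t_j)$ realising it. Set
$$
s_j=\sqrt{v(y_j,t_j)}\to0,\qquad v_j(y,t)=s_j^{-2}v(y_j+s_jy,\ t_j+s_j^2t).
$$
Then $v_j(0,0)=1$, and $D^2v_j$ and $\partial_tv_j$ are uniformly bounded. Nonnegativity gives $|Dv_j|^2\le Cv_j$ on compact sets. A subsequence converges to a function $W\ge0$ on $\mathbb R^d\times\mathbb R$ with the same bounds and $W(0,0)=1$.

By Schauder estimates, the convergence is in $C^{2,1}_{\rm loc}$ on $\{W>0\}$. There $W_t-\Delta W=-d/\rho$. Thus $\mathcal DW$ solves the heat equation on $\{W>0\}$ and attains its maximum $m$ at the origin. By the strong maximum principle, $\mathcal DW=m$ along every path in $\{W>0\}$ that starts at the origin and has nonincreasing time.

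If $\mathcal D=-\partial_{ee}$, then $a\mapsto W(ae,0)$ is a strictly concave parabola until it reaches zero. It does so with nonzero slope, contradicting $|DW|^2\le CW$.

If $\mathcal D=\partial_t$, then for $y$ near $0$ we have $W(y,t)=W(y,0)+mt$ whenever $-W(y,0)/m<t\le0$. In this range $DW(y,t)=DW(y,0)$. Letting $t\downarrow-W(y,0)/m$ and using $|DW|^2\le CW$, we find $DW(y,0)=0$ near $0$. The equation then gives $m=-d/\rho$, again a contradiction. This proves (15).

Let $S$ be a limit of $D^2u$ along free points tending to $(0,t_0)$. By (15),
$$
S\ge-I/\rho,\qquad\operatorname{tr}S=\lim u_t\le0.
$$
So the eigenvalues of $S$ lie in $[-1/\rho,(d-1)/\rho]$. Since $Du(0,t_0)=0$, the limiting second fundamental form is $-S$. ∎

### 6.2 From curvature to reach

The reach is determined either by curvature or by a chord normal to the surface at both ends; see [AK] for compact smooth submanifolds. We need the following quantitative consequence, which we prove directly.

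**Lemma 7.** *Let $r(E),r(F)>0$ and $\|\delta_E-\delta_F\|_\infty\le h\le r(F)/4$. If the principal curvatures of $\partial F$ are at most $1/a$ in absolute value a.e., then*
$$
r(F)\ge\min\Big\{a,\ r(E)-h-\frac{4h^2}{r(F)}\Big\}.
$$

*Proof.* Assume $r:=r(F)<a$, and fix $a'\in(r,a)$. Writing $\partial F$ as a graph over its tangent planes gives $\varepsilon_0>0$ such that $K(x,x')\le1/a'$ when $0<|x-x'|<\varepsilon_0$. Also $K(x,x')\le2/|x-x'|$.

Thus maximising sequences in (4) have $|x-x'|$ bounded above and away from zero. After replacing $E,F$ by limits of simultaneous translates, we may assume that the supremum is attained. This preserves the bounds on $K$ and on $\delta_E-\delta_F$, and does not decrease $r(E)$.

We obtain a ball $B_r(o)$, disjoint from $\partial F$, that touches it at distinct points $x,x'$. Any two contact points satisfy $K=1/r$, so contact points are isolated.

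We claim that $x,x'$ are antipodal. If not, move $o$ slightly towards $(x+x')/2$. The new point is at distance less than $r$ from both. Since $x,x'$ were strict local minima of the distance from $o$ on $\partial F$, the distance from the new point has a local minimum near each of them, of value less than $r$. By the ball condition, each of these two points is the unique nearest point. This is a contradiction.

It follows that
$$
|\delta_F(o')|^2\le r^2+|o'-o|^2\qquad\text{for all }o'.
$$
Take a finite $R\le r(E)$ with $D:=R-r>h$; if there is none, we are done. Since $r-h\le|\delta_E(o)|\le r+h<R$, we can move along a normal of $\partial E$ to a point $o'$ with $|\delta_E(o')|=R$ and $|o'-o|\le D+h$. Therefore
$$
(r+D-h)^2\le r^2+(D+h)^2.
$$
This says $D(r-2h)\le rh$. Hence $D\le h+4h^2/r$, as required. ∎

### 6.3 Proof of (2)

Fix $0<\ell_0<r_0$ and let $\ell(t)=\sqrt{\ell_0^2-2dt}$.

**Step 1. Approximation.** Take $\varepsilon_j\downarrow0$ and $E_0^j=\{\delta_{\varepsilon_j}<0\}$, where $\delta=\delta_{E_0}$. Then $\|\delta_{E_0^j}-\delta\|_\infty\le\varepsilon_j$. The bound on $D^2\delta$ shows that the reaches of $E_0^j$ are bounded below, and that their principal curvatures are at most $1/r(E_0)+o(1)$ in absolute value. By Lemma 7, $r(E_0^j)\ge\ell_0$ for large $j$.

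Let $\rho_j=\rho-2\varepsilon_j$. Let $O_j^\pm$ be the union of the $\rho_j$-balls about the first $j$ points of a dense sequence in $Z^\pm$. These obstacles increase to $O^\pm$. They are at positive distance from each other and from $\partial E_0^j$. For large $j$ we also have $\rho_j/\kappa\ge\ell_0$.

Let $E_t^j$, $t<T_j^*$, be the corresponding maximal solution. By (P2) and uniqueness, it initially agrees with the smooth unconstrained flow.

**Step 2. Curvature.** Fix $T<\min\{T_j^*,\ell_0^2/(2d)\}$. At free points with $t\le T$, let $\lambda$ be the largest absolute value of a principal curvature. By regularity, $\lambda\le L$ for some finite $L$.

The Weingarten map satisfies $(\partial_t-\Delta)h^i_k=|A|^2h^i_k$ [Hu]. Extending an extremal eigenvector by parallel transport gives, in the viscosity sense,
$$
(\partial_t-\Delta)\lambda\le|A|^2\lambda\le d\lambda^3.
$$
We also have $(1/\ell)'=d/\ell^3$ and $(\partial_t-\Delta)(|x|^2+2dt)=0$. For $\Lambda>3dL^2$ and $\alpha>0$, consider
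$$
e^{-\Lambda t}(\lambda-1/\ell)-\alpha(|x|^2+2dt).
$$
Suppose its supremum over the free points is positive. A maximising sequence is bounded. It cannot approach $t=0$, where $\lambda\le1/\ell_0$. By Lemma 6 and symmetry, it cannot approach a contact point, where $\limsup\lambda\le\kappa/\rho_j\le1/\ell_0$.

So the supremum is attained at a free point with $t>0$. There $1/\ell<\lambda\le L$, and
$$
0\le d(\lambda^3-\ell^{-3})-\Lambda(\lambda-1/\ell)<0,
$$
a contradiction. Letting $\alpha\to0$ gives $\lambda\le1/\ell$ at all free points.

On the contact set, the curvatures agree a.e. with those of a $\rho_j$-sphere. Hence, for every $t\le T$, all principal curvatures are at most $1/\ell(t)$ in absolute value a.e.

**Step 3. Reach.** Almost everywhere, $V$ is either $-H$ or $0$. So $|V|\le d/\ell=-\ell'$, and
$$
\|\delta_{E_t^j}-\delta_{E_{t'}^j}\|_\infty\le\ell(t')-\ell(t)\qquad(t'\le t\le T).\tag{16}
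$$
Let $r_*>0$ be a lower bound for the reach on $[0,T]$. Take a fine partition $0=t_0<\dots<t_n=t$, and put $h_i=\ell(t_i)-\ell(t_{i+1})$. Lemma 7 gives
$$
r(E^j_{t_{i+1}})\ge\min\{\ell(t_{i+1}),\ r(E^j_{t_i})-h_i-4h_i^2/r_*\}.
$$
By induction, $r(E_t^j)\ge\ell(t)-4\sum h_i^2/r_*$. Refining the partition gives $r(E_t^j)\ge\ell(t)$. The continuation statement at the end of Section 5 now implies $T_j^*\ge\ell_0^2/(2d)$.

**Step 4. Passage to the limit.** By the reach bound and (16), a subsequence converges to a family starting from $E_0$. This family is regular on $[0,\ell_0^2/(2d))$ and has reach at least $\ell(t)$. It is admissible because $O_j^\pm\uparrow O^\pm$.

The local graph functions and their gradients converge uniformly. Their second spatial derivatives and time derivatives converge weakly-$*$. Since $\overline{O_j^\pm}\subset\overline{O^\pm}$, the inequalities (1) pass to the limit.

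By uniqueness, the limit is the solution of Theorem 1. Letting $\ell_0\uparrow r_0$ proves (2) and regularity up to $t=0$. ∎

## 7. Optimality

With empty obstacles, a ball of radius $R$ has $r(E_t)^2=R^2-2dt$ and $T^*=R^2/(2d)$. This shows that $2d$ is optimal in (2), and that
$$
\mathcal T_d(R,\rho)\le R^2/(2d)\qquad\text{for all }\rho.\tag{17}
$$
The other optimality statements come from one example. In coordinates $(y,z)\in\mathbb R^d\times\mathbb R$, let
$$
E_0=B_R((0,-R)),\qquad O^-=B_\rho((0,-\rho)),\qquad O^+=\emptyset,\qquad\rho<R.\tag{18}
$$

### 7.1 Proof of (3)

Near the origin, write the solution as a graph $u$, and let $v=u-\psi$ as in Lemma 6. By Section 6.3, $v\in W^{2,1}_\infty$ up to $t=0$. Along a sequence $s\to0$, the functions $s^{-2}v(sy,s^2t)$ converge to a function $W\ge0$ on $\mathbb R^d\times[0,\infty)$ with bounded $W_t$ and $D^2W$. It satisfies
$$
W_t-\Delta W\ge-\frac d\rho,\quad\text{with equality on }\{W>0\},\qquad
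W(y,0)=\frac12\Big(\frac1\rho-\frac1R\Big)|y|^2.
$$
This problem has at most one such solution. Indeed, the difference of two solutions is bounded on bounded time intervals, and it is a subsolution of the heat equation wherever it is positive. By uniqueness, $W$ is radial in $y$, and $W(sy,s^2t)=s^2W(y,t)$.

If $\{W=0\}$ had measure zero, then $W$ would equal $W(y,0)-dt/R$, which is negative at $y=0$. So $\{W(\cdot,1)=0\}$ has positive measure. It is compact because $W_t$ is bounded. Let $a>0$ be the largest value of $|y|$ on it.

As $|y|\downarrow a$ at time $1$, both $W$ and $DW$ tend to zero. Euler's identity $2W=y\cdot DW+2tW_t$ gives $W_t\to0$, and hence $\Delta W\to d/\rho$. The tangential eigenvalues of $D^2W$ have absolute value $|DW|/|y|\to0$. So the radial eigenvalue tends to $d/\rho$.

On the other hand, $D^2W=0$ a.e. on $\{W=0\}$. Together these facts give
$$
\|D^2W-I/\rho\|_\infty\ge\max\{d-1,1\}/\rho=\kappa/\rho.
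$$
The matrix $D^2W-I/\rho$ is the weak-$*$ limit of $(D^2u)(sy,s^2t)$, while $(Du)(sy,s^2t)\to0$. Therefore $\limsup_{t\downarrow0}1/r(E_t)\ge\kappa/\rho$. With (2), this proves (3).

Since $R$ can be arbitrarily large, $\kappa$ cannot be decreased in the reach estimate. Theorem 2 is proved. ∎

### 7.2 Proof of Theorem 3

For $\rho\ge\kappa R$, combine (2) and (17).

Let $\rho\le R$. For the lower bounds, scale to $R=20$, replace $\rho$ by $\rho/2000$, and apply Proposition 5 in case (S).

The upper bounds follow from (17) if $d=1$, or if $\rho/R$ is bounded below. It remains to prove that $T^*\le C\tau_d(\rho)$ in example (18), for $d\ge2$, $R=1$ and small $\rho$. We show that a neck forms below the obstacle and pinches.

**Step 1. Formation of a neck.** Put $a=2\rho$ and
$$
\gamma(s)=\int_s^2\frac{d\xi}{\sqrt{(\xi/a)^{2d-2}-1}}\qquad(s\ge a).
$$
This is a catenoid profile. It satisfies
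$$
\gamma'<0<\gamma'',\qquad\frac{\gamma''}{1+\gamma'^2}+(d-1)\frac{\gamma'}s=0,\qquad\gamma(a)\le C\tau_d(\rho).
$$
Let $\phi(s,t)=\gamma(s)-s^2/2-t/2$. Since $\phi_{ss}\le\gamma''$ and $|\phi_s|\ge|\gamma'|$,
$$
\phi_t-\frac{\phi_{ss}}{1+\phi_s^2}-(d-1)\frac{\phi_s}s\ge d-\frac32>0.\tag{19}
$$
The open set
$$
F_t=\{|y|<a\}\cup\{|y|\ge a,\ z<\phi(|y|,t)\}
$$
translates downwards. Its boundary is $C^1$ and consists of a graph and a vertical half-cylinder. This boundary never meets $\overline{O^-}$, and $\overline{E_0}\subset F_0$.

The domains $E_t$ are bounded, locally uniformly in time. If the inclusion $\overline{E_t}\subset F_t$ ever failed, there would be a first contact, at a free point. By (19), it cannot be on the graph.

Suppose it is on the closed half-cylinder. The smooth surface $M_t$ touches from inside, so $H\ge(d-1)/a$. This also holds on the edge of the half-cylinder, since a comparison of quadratic forms on a half-space holds on the whole tangent space. Thus $V<0$. But $\partial F_t$ has normal velocity zero there, so a first contact requires $V\ge0$.

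Hence $\overline{E_t}\subset F_t$ for all $t<T^*$. With $t_1=2\gamma(a)+22\rho$, we get
$$
M_t\cap\{z\ge-11\rho\}\subset\{|y|\le2\rho\}\qquad(t_1\le t<T^*).\tag{20}
$$

**Step 2. Pinching.** We use a hyperboloid barrier, as in [Ec, Chapter 3]. Suppose that $T^*>t_2:=t_1+5\rho^2$. The slab $|z+7\rho|\le4\rho$ does not meet $\overline{O^-}$. On the part of $M_t$ in this slab, the function
$$
f=|y|^2-\tfrac12(z+7\rho)^2+t-t_1
$$
satisfies
$$
(\partial_t-\Delta)f=1-2d+3|\nabla z|^2\le4-2d\le0.
$$
By (20), $f\le4\rho^2$ at time $t_1$, and on the faces of the slab for $t_1\le t\le t_2$. The maximum principle gives $f\le4\rho^2$ throughout. Since $f\ge5\rho^2$ on the plane $z=-7\rho$ at time $t_2$, the surface $M_{t_2}$ misses that plane.

The bounded set $E_{t_2}$ contains $O^-$, which lies above the plane. For small $\rho$ it also contains $(0,-1)$, which lies below the plane. This follows by comparison with the shrinking ball of initial radius $1/2$ about that point. Thus $M_{t_2}$ has points on both sides of the plane, and it is disconnected.

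However, a regular family preserves connectedness of the boundary. Distinct components of $M_t$ are at distance at least $2r(E_t)$, while $M_t$ varies continuously in Hausdorff distance. Since $M_0$ is a sphere, we have a contradiction. Therefore
$$
T^*\le2\gamma(a)+22\rho+5\rho^2\le C\tau_d(\rho).
$$
This completes the proof of Theorem 3. ∎
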